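\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=purple,linkcolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\ExpEq}{\mathsf{ExpEq}}
\newcommand{\BS}{\mathsf{BS}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\tostar}[1]{\xrightarrow{#1}\mathrel{\vphantom{\to}^*}}

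\title{A dichotomy for exponent equations in\\ metabelian and solvable linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exponent equation over a group has the form $g_1^{x_1}\cdots g_n^{x_n}=g$, where variables may repeat. Bergstr\"a\ss er, Ganardi, and Zetzsche proved that knapsack in a wreath product $G\wr H$ is decidable exactly when systems of exponent equations are decidable over $G$ and an intersection knapsack problem is decidable over $H$. We determine when these conditions hold for large classes of solvable groups.

Our main result is a dichotomy. Let $G$ be finitely generated and either solvable and linear in characteristic zero, or abelian-by-polycyclic and virtually torsion-free. Then either the solution sets of all exponent equations over $G$ are effectively semilinear, or solvability of systems is undecidable. We identify the obstructions that separate the two cases. For abelian-by-polycyclic groups with torsion, including all metabelian groups, the same obstructions characterize decidability when the torsion involves at most two primes. For more primes, the remaining question is equivalent to an open problem on Presburger arithmetic with powers.

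We also classify the right factors $H$ among polycyclic groups and their ascending HNN extensions. Intersection knapsack is decidable precisely when $H$ is virtually $\Z[1/q]^d\rtimes_q\Z$. In particular, for infinite polycyclic groups $G$ and $H$, knapsack in $G\wr H$ is decidable if and only if both are virtually abelian.
\end{abstract}

\section{Introduction}

\paragraph{The knapsack problem.}
Given elements $g_1,\dots,g_n,g$ of a finitely generated group $G$, the knapsack problem $\KP(G)$ asks whether $g_1^{x_1}\cdots g_n^{x_n}=g$ can be solved in natural numbers. It goes back to Miasnikov, Nikolaev, and Ushakov~\cite{MNU}. Its decidability is fragile: it holds for the Heisenberg group $H_3(\Z)$ and fails for a direct power of that group~\cite{KLZ}. The robust version of the problem is $\ExpEq(G)$, which allows finitely many equations and repeated variables. The usual way to decide $\ExpEq(G)$ is to show that $G$ is \emph{knapsack-semilinear}, that is, that solution sets are effectively definable in Presburger arithmetic.

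Among solvable groups, both outcomes are known for particular families. Virtually abelian groups, iterated wreath products of abelian groups, and free solvable groups are knapsack-semilinear~\cite{GKLZ,FGLZ}. On the other side, $\ExpEq$ is undecidable for $H_3(\Z)$~\cite{KLZ} and for the Baumslag--Solitar groups $\BS(1,q)$ with $q\ge2$~\cite{BGZ,GLZ}. Dong~\cite{Dong} constructed an abelian-by-cyclic group in which even knapsack is undecidable. As far as we know, no criterion covering all metabelian groups or all solvable linear groups has been available. For related equations between matrices, see~\cite{HNT}.

\paragraph{Wreath products.}
Bergstr\"a\ss er, Ganardi, and Zetzsche~\cite{BGZ} split the knapsack problem of a wreath product $G\wr H$ into two independent problems. One is $\ExpEq(G)$. The other is an intersection knapsack problem for $H$, called $\KP^+(H)$ or $\KP^\pm(H)$ according to whether $G$ is abelian. They settled the second problem for virtually nilpotent groups and for $\BS(1,q)$. Their theorem leaves us with the task of finding out which groups pass the two tests.

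\paragraph{Contribution.}
We solve this task for the left factor when $G$ is solvable and linear, and, up to one known open problem, when $G$ is abelian-by-polycyclic. The latter class contains all metabelian and all polycyclic groups. We show that $\ExpEq(G)$ is undecidable as soon as one of the following happens:
\begin{enumerate}
\item[(i)] $G$ is not virtually metabelian;
\item[(ii)] $G$ contains $\Z[\lambda^{\pm1}]\rtimes\Z$ for an algebraic number $\lambda$ that is not a root of unity;
\item[(iii)] an identity $c_0g_1^{x}c_1\cdots g_k^{x}c_k=m^{x^2}$ holds for all $x$, with $m$ of infinite order.
\end{enumerate}
In (i) we assume characteristic zero if $G$ is given as a linear group. Linear groups in positive characteristic always have decidable $\ExpEq$, by known results.

The main point is that there are no further obstructions. If (i)--(iii) all fail and $G$ is virtually torsion-free, then $G$ is knapsack-semilinear. So in these classes, semilinearity is the only way in which $\ExpEq$ can be decidable. In the presence of torsion, solution sets are existentially definable in Presburger arithmetic with a predicate for the powers of each torsion prime. That theory is decidable for two primes~\cite{KLNOW} and open for three, and we show that it cannot be avoided.

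\paragraph{Applications.}
We classify the right factors among virtually polycyclic groups and their ascending HNN extensions. The only groups with decidable $\KP^+$ are, up to finite index, the groups $\Z[1/q]^d\rtimes_q\Z$. This contains both applications from~\cite{BGZ}, and it shows that $\KP(G\wr H)$ is undecidable for every $G\neq1$ when $H$ is a lattice in $\mathrm{Sol}$. On the positive side, we obtain semilinearity for groups such as Baumslag's finitely presented metabelian group~\cite{Bau}. We also show that obstruction (iii) is more general than containing $H_3(\Z)$.

\paragraph{Ingredients.}
In a metabelian group, an exponent expression is essentially a linear recurrence with values in a Noetherian module. The maps that arise from expressions form a module themselves, and they are closed under taking finite differences. We use this in two ways. First, multiplying by a ring element moves the values into a part of the module that lives over a field, where the map becomes a sum of exponentials with polynomial coefficients. Second, each coefficient can be isolated by another expression \emph{over the group}. A coefficient of degree at least two therefore yields (iii). If all coefficients are affine and (ii) fails, then the theorem of Brownawell and Masser~\cite{BM} confines the solutions to finitely many computable hyperplanes, and we recurse.

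Several of these ideas have precedents. Passing from a module to its associated primes and then to unit equations is the method of Schmidt and Ward~\cite{SW} for mixing of algebraic actions. The shape of our solution sets is that of Laurent's theorem~\cite{Lau}, which is not effective in general. For the torsion part we rely on Dong and Shafrir~\cite{DS}. Our undecidability proofs adapt the congruence $(B^n-1)/(B-1)\equiv n \pmod{B-1}$, used in this way by Pheidas~\cite{Phe}, to arbitrary algebraic bases; see also~\cite{BuS}.

\section{Preliminaries}

\paragraph{Knapsack problems.}
All groups whose decision problems we consider are finitely generated (f.g.), and elements are given as words. An \emph{exponent expression} over $G$ is an expression
\begin{equation}\label{eq:expr}
E(x)=c_0\,g_1^{\ell_1(x)}\,c_1\cdots g_k^{\ell_k(x)}\,c_k
\end{equation}
with $c_i,g_i\in G$ and linear maps $\ell_i\colon\Z^n\to\Z$. Its \emph{solution set} is $\{x\in\Z^n\mid E(x)=1\}$. The problem $\ExpEq(G)$ asks whether finitely many expressions have a common solution in $\N^n$. Splitting powers and writing integers as differences shows that this agrees with the usual definition and that integer variables may be used. If $G$ has an element of infinite order, linear equations and inequalities may be used as well. The problem $\KP(G)$ is the case of a single expression with $\ell_i(x)=x_i$. We call $G$ \emph{knapsack-semilinear} if a Presburger formula for the solution set can be computed from $E$. In that case $\ExpEq(G)$ is decidable.

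Our undecidability proofs all define the relation $m=n^2$ on $\N$ existentially, in a structure where linear arithmetic is available. This suffices by the unsolvability of Hilbert's tenth problem~\cite{Mat}.

\paragraph{Wreath products.}
The wreath product $G\wr H$ is $G^{(H)}\rtimes H$, where $G^{(H)}$ consists of the finitely supported maps $H\to G$. A solution of a knapsack instance over $H$ traces a closed walk in the Cayley graph. In $\KP^+(H)$, the input may also require that the walk is at the same point after two given factors. In $\KP^\pm(H)$, it may further require that the points visited by two given factors are disjoint. Thus $\KP^+(H)$ is a special case of both $\KP^\pm(H)$ and $\ExpEq(H)$. Decidability of any of these problems passes to f.g.\ subgroups.

Let $\mathcal C^+(H)$ be the structure on $H$ with, for each $g\in H$, the relations $p\xrightarrow{g}p'$ (meaning $p'=pg$) and $p\tostar{g}p'$ (meaning $p'=pg^k$ for some $k\in\N$).

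\begin{theorem}[{\cite[Theorems 3.1 and 3.2]{BGZ}}]\label{thm:bgz}
Let $G\ne1$ and let $H$ be infinite. Then $\KP(G\wr H)$ is decidable if and only if $\ExpEq(G)$ is decidable and so is $\KP^+(H)$ (for abelian $G$) or $\KP^\pm(H)$ (for non-abelian $G$). Moreover, $\KP^+(H)$ is decidable if and only if the positive existential theory of $\mathcal C^+(H)$ is.
\end{theorem}

\paragraph{Groups.}
We write $[a,b]=aba^{-1}b^{-1}$. For standard facts on solvable groups we refer to~\cite{LR}. In particular, f.g.\ metabelian groups have a decidable word problem, and subgroups of virtually polycyclic groups are separable.

For $\lambda\in\C^\times$, let $\Aff_\lambda=\Z[\lambda^{\pm1}]\rtimes\Z$, where the generator $t$ of $\Z$ acts by multiplication with $\lambda$. For a nonsingular integer $d\times d$ matrix $A$, let $\Gamma_A$ be the group of pairs $(z,h)$ with $z\in\bigcup_{j\ge0}A^{-j}\Z^d$ and $h\in\Z$, with product
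\[(z,h)(z',h')=(z+A^hz',\,h+h').\]
This is the ascending HNN extension of $\Z^d$ along $A$, with stable letter $t=(0,1)$. For $q\ge1$ we have $\Gamma_{qI}=\Z[1/q]^d\rtimes_q\Z$, which is $\BS(1,q)$ for $d=1$ and $\Z^{d+1}$ for $q=1$.

A finite set $\cP$ of primes \emph{covers the torsion} of $G$ if $G$ has a finite-index subgroup in which every element of prime order has its order in $\cP$. Such a set exists for every f.g.\ abelian-by-polycyclic group. The empty set covers the torsion if and only if $G$ is virtually torsion-free, which holds for all f.g.\ linear groups in characteristic zero.

\paragraph{Arithmetic.}
Let $\mathcal Z_\cP=(\Z,0,1,+,\le,(p^\N)_{p\in\cP})$, where $p^\N$ is the set of powers of $p$. Its existential theory is decidable for $|\cP|\le2$~\cite{KLNOW}. A subset of $\Z^n$ is \emph{$p$-normal}~\cite{DM} if it is a finite union of sets
\[\{a_0+p^{lk_1}a_1+\dots+p^{lk_r}a_r+b\mid k_i\in\N,\ b\in B\}\]
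with $l\ge1$, $a_i\in\Q^n$, and a subgroup $B\le\Z^n$. Such sets are existentially definable in $\mathcal Z_{\{p\}}$, because the powers of $p^l$ are the powers of $p$ that are congruent to $1$ modulo $p^l-1$.

\begin{theorem}[Dong and Shafrir~\cite{DS}]\label{thm:ds}
Let $p^e$ be a prime power and $Q=\Z^r$. Given a finitely presented $(\Z/p^e)[Q]$-module and elements $a_0,\dots,a_k$ of it, the set of $(q_1,\dots,q_k)\in Q^k$ with $q_1a_1+\dots+q_ka_k=a_0$ is effectively $p$-normal.
\end{theorem}

\section{Main results}\label{sec:results}

A \emph{quadratic identity} of $G$ consists of an exponent expression $E$ in one variable and an element $m\in G$ of infinite order such that $E(x)=m^{x^2}$ for all $x\in\Z$. The basic example is $[a^x,b^x]=[a,b]^{x^2}$ in $H_3(\Z)$.

\begin{definition}
A f.g.\ group is \emph{mild} if it is virtually metabelian, has no quadratic identity, and has no subgroup $\Aff_\lambda$ where $\lambda$ is algebraic and not a root of unity.
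\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be a f.g.\ group that is virtually abelian-by-polycyclic, or virtually solvable and linear over a field of characteristic zero.
\begin{enumerate}
\item If $G$ is mild and $\cP$ covers its torsion, then from each exponent expression over $G$ one can compute an existential formula over $\mathcal Z_\cP$ that defines its solution set.
\item If $G$ is not mild, then $\ExpEq(G)$ is undecidable.
\end{enumerate}
\end{theorem}

Taking $|\cP|\le 2$ and $\cP=\emptyset$, respectively, gives the dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $G$ be as in Theorem~\ref{thm:main}. If two primes cover the torsion of $G$, then $\ExpEq(G)$ is decidable if and only if $G$ is mild. If $G$ is virtually torsion-free, then $\ExpEq(G)$ is decidable if and only if $G$ is knapsack-semilinear.
\end{corollary}

\paragraph{Positive characteristic.}
For a f.g.\ linear group in characteristic $p$, the entries of $c_0g_1^{x_1}c_1\cdots g_k^{x_k}c_k-1$ are the coefficients of rational power series in $k$ variables. By Adamczewski and Bell~\cite{AB}, their zero sets are effectively $p$-automatic, so $\ExpEq$ is decidable. Together with Corollary~\ref{cor:dichotomy}, this settles decidability for f.g.\ solvable linear groups over all fields.

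\paragraph{Three primes.}
The restriction on torsion in Corollary~\ref{cor:dichotomy} cannot be lifted without progress in number theory.

\begin{proposition}\label{prop:primes}
For every finite non-empty set $\cP$ of primes, there is a mild metabelian group $G$ such that $\ExpEq(G)$ is equivalent to the existential theory of $\mathcal Z_\cP$.
\end{proposition}

\paragraph{The right factor.}
For intersection knapsack, the decidable cases are rare.

\begin{theorem}\label{thm:right}
Let $H$ be an infinite group that is virtually polycyclic or an ascending HNN extension of a virtually polycyclic group. The following are equivalent:
\begin{enumerate}
\item $\KP^+(H)$ is decidable.
\item $\KP^\pm(H)$ is decidable.
\item $H$ has a finite-index subgroup $\Z[1/q]^d\rtimes_q\Z$ for some $q\ge1$ and $d\ge0$.
\end{enumerate}
\end{theorem}

Combining our results with Theorem~\ref{thm:bgz} yields a classification of wreath products.

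\begin{corollary}\label{cor:wreath}
Let $G\ne1$ be as in Theorem~\ref{thm:main}, with torsion covered by two primes, and let $H$ be as in Theorem~\ref{thm:right}. Then $\KP(G\wr H)$ is decidable if and only if $G$ is mild and $H$ is virtually $\Z[1/q]^d\rtimes_q\Z$. If $G$ and $H$ are virtually polycyclic, this holds if and only if both are virtually abelian.
\end{corollary}

The last sentence uses Corollary~\ref{cor:polycyclic} below.

\paragraph{Recognizing mild groups.}
For groups of affine maps $z\mapsto\lambda z+b$, mildness can be read off from the \emph{multipliers} $\lambda$.

\begin{corollary}\label{cor:affine}
Let $G\le\C\rtimes\C^\times$ be f.g.\ and non-abelian. If some multiplier of $G$ is algebraic and not a root of unity, then $\ExpEq(G)$ is undecidable. Otherwise, $G$ is knapsack-semilinear.
\end{corollary}

For instance, Baumslag's group $\Z[X^{\pm1},(1+X)^{-1}]\rtimes\Z^2$ is knapsack-semilinear. In general, however, quadratic identities are not detected by Heisenberg subgroups.

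\begin{proposition}\label{prop:example}
There is a torsion-free metabelian group with a quadratic identity in which every nilpotent subgroup is abelian and which contains no $\Aff_\lambda$ with $\lambda\ne1$ algebraic.
\end{proposition}

\section{From exponent equations to arithmetic}\label{sec:positive}

This section proves part 1 of Theorem~\ref{thm:main}. The group $G$ is fixed, so an algorithm may use any finite amount of information about it.

\paragraph{Normalization.}
It suffices to treat a finite-index subgroup $G_0$, which is again mild. Indeed, let $G_1\le G_0$ be normal of finite index $e$ in $G$. In~\eqref{eq:expr}, substitute $x=ex'+b$ for each $b\in[0,e-1]^n$ and move all constants to the right by conjugation. All bases now lie in $G_1$. If the final constant lies outside $G_1$, there is no solution. Otherwise we have an expression over $G_1$.

So we assume that $G$ has an abelian normal subgroup $M$ such that $Q=G/M$ is free abelian, and that all prime orders of elements lie in $\cP$. We write $M$ additively. It is a f.g.\ module over the Noetherian ring $R=\Z[Q]$. Its torsion subgroup therefore has a finite exponent $T$, whose prime factors lie in $\cP$, and the submodule $M_0=TM$ is torsion-free as an abelian group.

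The set of $x$ with $E(x)\in M$ is given by linear equations. It is empty or the image of an affine map $\Z^{n'}\to\Z^n$. After substituting this map, all values of $E$ lie in $M$.

\paragraph{Exponent maps.}
An \emph{exponent map} is a map $f\colon\Z^n\to M$ given by an exponent expression. We must describe the zero set of $f$. For $\delta\in\Z^n$, let $(S_\delta f)(x)=f(x+\delta)$.

\begin{lemma}\label{lem:closure}
Constant maps and the maps $x\mapsto x_jm$ with $m\in M$ are exponent maps. Exponent maps are closed under sums, under multiplication by elements of $R$, under affine substitutions, and under $f\mapsto(x\mapsto\pi(x)f(x))$ for homomorphisms $\pi\colon\Z^n\to Q$.
\end{lemma}

\begin{proof}
Sums and negatives are products and inverses of expressions. Multiplication by $q\in Q$ is conjugation by a lift of $q$. Multiplication by $\pi(x)$ is conjugation by $h_1^{x_1}\cdots h_n^{x_n}$, where $h_j$ lifts the image of the $j$-th unit vector. The rest is immediate.
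\end{proof}

To compute with these maps we use the module underlying the Magnus embedding. Let $I_G$, $I_M$, $I_Q$ be the augmentation ideals, let $D=I_G/I_MI_G$, and let $\partial g\in D$ be the class of $g-1$. Then $D$ is a f.g.\ $R$-module, $\partial(gh)=\partial g+g\,\partial h$, and there is an exact sequence of $R$-modules~\cite[Section VI.6]{HS}
\[0\longrightarrow M\xrightarrow{\ \partial\ }D\longrightarrow I_Q\longrightarrow0.\]
For $E$ as in~\eqref{eq:expr}, let $q_i\in Q$ be the image of $g_i$ and let $\pi_i(x)=q_1^{\ell_1(x)}\cdots q_i^{\ell_i(x)}$, with $\pi_0=1$. Put $[l]_q=(q^l-1)/(q-1)\in R$ for $q\ne1$, and $[l]_1=l$. The product rule gives computable $a_i,b_i\in D$ with
\begin{equation}\label{eq:fox}
\partial E(x)=\sum_{i=0}^k\pi_i(x)\,a_i+\sum_{i=1}^k\pi_{i-1}(x)\,[\ell_i(x)]_{q_i}\,b_i .
\end{equation}

We say that $f$ has \emph{type} $(\pi_0,\dots,\pi_k)$ if
\begin{equation}\label{eq:type}
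\prod_{i=0}^k\bigl(S_{\delta_i}-\pi_i(\delta_i)\bigr)f=0\qquad\text{for all }\delta_0,\dots,\delta_k\in\Z^n.
\end{equation}
The map given by $E$ has this type. Indeed, $S_\delta-\pi_{i-1}(\delta)$ turns the $i$-th term of the second sum in~\eqref{eq:fox} into $\pi_i(x)$ times a constant, and $S_{\delta'}-\pi_i(\delta')$ annihilates every such map. If $f$ has a given type, so does $rf$ for $r\in R$.

By~\eqref{eq:type}, $f$ satisfies a recurrence of order $k+1$ in each variable whose first and last coefficients are units. Hence the values on the box $[0,k]^n$ generate the same submodule as all values. In particular, we can decide whether $f=0$.

\paragraph{Passing to a field.}
Let $\fp$ be one of the finitely many associated primes of $M_0$. Since $M_0$ is torsion-free, the fraction field $K_\fp$ of $R/\fp$ has characteristic zero. Let $\chi_\fp\colon Q\to K_\fp^\times$ be the natural homomorphism, and put
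\[M_\fp=\{m\in M_0\mid\fp m=0\},\qquad W_\fp=K_\fp\otimes_RM_\fp .\]
(Thus $M_\fp$ denotes a submodule, not a localization.) The space $W_\fp$ has finite dimension. The kernel of $M_\fp\to W_\fp$ is the $R/\fp$-torsion submodule. We write $\bar f$ for the composition of a map $f$ with $M_\fp\to W_\fp$.

\begin{lemma}\label{lem:prime}
If $f\ne0$ is an exponent map with values in $M_0$, then there are $r\in R$ and an associated prime $\fp$ of $M_0$ such that $rf$ has values in $M_\fp$ and $\overline{rf}\ne0$.
\end{lemma}

\begin{proof}
Let $N$ be the submodule generated by the values of $f$. Among all $r$ with $rN\ne0$, choose one for which the annihilator $\fp$ of $rN$ is maximal. If $ab\in\fp$ and $b\notin\fp$, then $brN\ne0$ is annihilated by $\fp$ and by $a$, so $a\in\fp$. Hence $\fp$ is prime. The module $rN$ is faithful over $R/\fp$ and is generated by finitely many values of $rf$, so one of these values is not $R/\fp$-torsion. Its annihilator is $\fp$, and its image in $W_\fp$ is nonzero.
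\end{proof}

The next two lemmas are the only places where the two obstructions enter. Fix $e\ge1$ such that all groups $U_\fp=\chi_\fp(Q^e)$ are torsion-free.

\begin{lemma}\label{lem:transc}
The only algebraic number in $U_\fp$ is $1$.
\end{lemma}

\begin{proof}
Suppose that $\lambda=\chi_\fp(q)$ is algebraic and of infinite order. Take $m\in M_0$ with annihilator $\fp$ and a lift $g$ of $q$. Then $\Z[q^{\pm1}]m\cong\Z[\lambda^{\pm1}]$, so $\langle m,g\rangle\cong\Aff_\lambda$. This contradicts mildness.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $f$ be an exponent map of type $(\pi_0,\dots,\pi_k)$ with values in $M_\fp$. Let $\psi_1,\dots,\psi_s$ be the distinct homomorphisms among the $\chi_\fp\circ\pi_i$. Then
\[\bar f(x)=\sum_{c=1}^s\psi_c(x)P_c(x)\]
for polynomials $P_c$ of degree at most one with coefficients in $W_\fp$.
\end{lemma}

\begin{proof}
Each $\psi_c$ defines a maximal ideal $\mathfrak m_c$ of $K_\fp[\Z^n]$, generated by the $S_\delta-\psi_c(\delta)$. By~\eqref{eq:type}, $\prod_c\mathfrak m_c^{k+1}$ annihilates $\bar f$. By the Chinese remainder theorem, $\bar f=\sum_cf_c$ with $\mathfrak m_c^{k+1}f_c=0$. All $(k+1)$-fold differences of $P_c=f_c/\psi_c$ vanish, so $P_c$ is a polynomial.

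Suppose that $P_1$, say, has degree $\nu\ge2$. Write $\psi_c=\chi_\fp\circ\rho_c$ with $\rho_c$ among the $\pi_i$. For each $c\ne1$, choose $\delta_c$ with $\psi_c(\delta_c)\ne\psi_1(\delta_c)$, and set
\[f'(x)=\rho_1(x)^{-1}\Bigl(\prod_{c\ne1}\bigl(S_{\delta_c}-\rho_c(\delta_c)\bigr)^{k+1}f\Bigr)(x).\]
By Lemma~\ref{lem:closure}, this is an exponent map with values in $M_\fp$. The operator with index $c$ annihilates $f_c$. It multiplies the leading form of $P_1$ by $(\psi_1(\delta_c)-\psi_c(\delta_c))^{k+1}\ne0$. So $\bar f'$ is a polynomial of degree $\nu$.

Choose $r\in R\setminus\fp$ that annihilates the $R/\fp$-torsion submodule of $M_\fp$. Then $rM_\fp$ embeds in $W_\fp$, so $rf'$ is itself a polynomial map of degree $\nu$. Restrict it to a line on which the degree is still $\nu$, and take $\nu-2$ differences. We obtain an exponent map
\[f''(x)=m_0+xm_1+\tbinom x2m_2\qquad\text{with }m_i\in M_0,\ m_2\ne0.\]
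Then $2f''(x)-2m_0-x(2m_1-m_2)=x^2m_2$ is an exponent map. As $m_2$ has infinite order, this is a quadratic identity, which contradicts mildness.
\end{proof}

\paragraph{Confining the zeros.}
The following effective statement on unit equations follows from~\cite{BM}. It is proved in Appendix~\ref{app:units}.

\begin{lemma}\label{lem:units}
Fix a f.g.\ field $K$ of characteristic zero and a f.g.\ subgroup $U\le K^\times$ whose only algebraic element is $1$. Given $s\in\N$ and a finite set $Z\subseteq K$, one can compute a finite set $F\subseteq U$ with the following property. If $z_1,\dots,z_s$ are integer combinations of elements of $Z$ with $z_1\ne0$, and $u_1,\dots,u_s\in U$ satisfy $\sum_cz_cu_c=0$, then $u_1/u_c\in F$ for some $c\ne1$.
\end{lemma}

\begin{proposition}\label{prop:hyper}
Let $f$ be an exponent map of type $(\pi_0,\dots,\pi_k)$, where all $\pi_i$ have values in $Q^e$. If $Tf\ne0$, then one can compute finitely many affine hyperplanes of $\Q^n$ that contain all zeros of $f$.
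\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:prime} to $Tf$. Suitable $r$ and $\fp$ can be found by enumeration, since both conditions can be checked on the box $[0,k]^n$. Here we compute images in $W_\fp$ by searching for a representation in terms of fixed generators of $M_\fp$. Let $\varphi\colon\Z^n\to K_\fp$ be a nonzero coordinate of $\overline{rTf}$. Every zero of $f$ is a zero of $\varphi$.

By Lemma~\ref{lem:affine}, we have $\varphi=\sum_{c=1}^s\psi_cP_c$ with distinct homomorphisms $\psi_c\colon\Z^n\to U_\fp$ and affine polynomials $P_c$ over $K_\fp$. We may assume $P_1\ne0$. The $P_c$ can be found by enumeration as well. Indeed, $\varphi$ and each candidate satisfy a common recurrence of order $2k+2$ in every variable, so equality can be checked on $[0,2k+1]^n$.

Let $F$ be the set that Lemma~\ref{lem:units} yields for the coefficients of the $P_c$. The lemma applies by Lemma~\ref{lem:transc}. If $\varphi(x)=0$, then $P_1(x)=0$ or $\psi_1(x)/\psi_c(x)\in F$ for some $c\ne1$. Comparing coordinates in a $\Q$-basis of the span of the coefficients of $P_1$ shows that the first condition is unsatisfiable or confines $x$ to a hyperplane. In the second condition, $\psi_1/\psi_c$ is a nontrivial homomorphism into the free abelian group $U_\fp$. So each element of $F$ contributes at most one hyperplane.
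\end{proof}

\paragraph{Torsion.}
It remains to treat maps whose values all have finite order.

\begin{proposition}\label{prop:torsion}
If $Tf=0$, then the zero set of $f$ is effectively existentially definable in $\mathcal Z_\cP$.
\end{proposition}

\begin{proof}
For $T=1$ we have $f=0$, so let $T>1$. Since $I_Q$ is torsion-free, the torsion subgroup of $D$ is that of $M$. It has exponent $T$ and thus meets $TD$ trivially. Hence $f(x)=0$ if and only if~\eqref{eq:fox} vanishes in $\bar D=D/TD$.

Treating the cosets of $T\Z^n$ separately, we may assume that $\ell_i(x)$ is constant modulo $T$ whenever $q_i=1$. For each $i$ with $q_i\ne1$, adjoin to the $(R/TR)$-module $\bar D$ a generator $b_i'$ with the relation $(q_i-1)b_i'=b_i$. As $q_i-1$ is not a zero divisor in $R/TR$, the module $\bar D$ embeds in the resulting module. There, the $i$-th term of the second sum in~\eqref{eq:fox} equals $(\pi_i(x)-\pi_{i-1}(x))b_i'$. So the equation takes the form $\sum_{i=0}^k\pi_i(x)a_i'=0$ with $\pi_0=1$. Split it according to the prime powers dividing $T$ and apply Theorem~\ref{thm:ds} to each part.
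\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
We describe the zero set of an exponent map $f$ on $\Z^n$ by recursion on $n$. For $n=0$ this is the word problem. For $n>0$, treat the cosets of $e\Z^n$ separately, so that the type of $f$ has values in $Q^e$. If $Tf=0$, use Proposition~\ref{prop:torsion}. Otherwise, use Proposition~\ref{prop:hyper}. The integer points of each resulting hyperplane form the empty set or the image of an affine map $\Z^{n-1}\to\Z^n$. Substitute these maps and recurse. Existentially definable sets are closed under affine images and finite unions.
\end{proof}

For $T=1$, the proof shows that every zero set is a finite union of cosets of subgroups of $\Z^n$.

\section{From arithmetic to exponent equations}\label{sec:negative}

We now prove part 2 of Theorem~\ref{thm:main}, along with the undecidability needed for Theorem~\ref{thm:right}. If $E(x)=m^{x^2}$ is a quadratic identity, then the equation $E(x)m^{-y}=1$ defines $y=x^2$. So this obstruction implies undecidability at once.

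\paragraph{Squaring by congruences.}
Let $\cO$ be the ring of integers of a number field $L$, and let $\mu\in L^\times$ not be a root of unity. We regard elements of $\cO$ as integer vectors. We show that squaring can be expressed with the relation
\begin{equation}\label{eq:mult}
Y'=\mu^aY\qquad(a\in\N,\ Y,Y'\in\cO).
\end{equation}
For $a\ge1$, let $\fd_a$ be the set of differences $Y'-Y$ of pairs satisfying~\eqref{eq:mult}. If $\fq=\{Y\in\cO\mid\mu Y\in\cO\}$ is the denominator ideal of $\mu$, then $\fd_a=(\mu^a-1)\fq^a$. This is an ideal of $\cO$. It is coprime to $\fq$, because $\mu^a-1$ and $\mu^a$ have the same valuation at each prime dividing $\fq$.

Call a triple $(a,n,m)$ with $a\ge1$ and $n,m\in\N$ \emph{certified} if there are $b\in\N$ and $Y_0,Y_1,Y_2\in\cO$ such that all $\mu^aY_i$ and $\mu^bY_i$ lie in $\cO$ and
\begin{gather*}
(\mu^a-1)Y_{i+1}=(\mu^b-1)Y_i\quad(i=0,1),\\
Y_0\equiv1,\qquad Y_1\equiv n,\qquad Y_2\equiv m\pmod{\fd_a}.
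\end{gather*}
This is a positive existential condition in terms of~\eqref{eq:mult} and linear equations.

\begin{lemma}\label{lem:square}
Every triple $(a,n,n^2)$ is certified. Conversely, there are $\gamma>1$ and $a_0$ such that every certified triple $(a,n,m)$ with $a\ge a_0$ and $(n+m)^2<\gamma^a$ satisfies $m=n^2$.
\end{lemma}

\begin{proof}
For the first claim, let $b=na$ and $u=\sum_{j<n}\mu^{ja}$. By coprimality, there is $Y_0\in\fq^{(3n+1)a}$ with $Y_0\equiv1\pmod{\fd_a}$. Put $Y_1=uY_0$ and $Y_2=uY_1$. All three elements lie in $\fq^{(n+1)a}$, which gives the integrality conditions. For $Y\in\fq^{(n+1)a}$ and $j<n$, we have $\mu^{ja}Y\in\fq^a$ and so $\mu^{(j+1)a}Y\equiv\mu^{ja}Y$. Hence $uY\equiv nY$, and therefore $Y_1\equiv n$ and $Y_2\equiv n^2$.

For the converse, the two equations give $Y_0Y_2=Y_1^2$, so $m-n^2\in\fd_a$. If $m\ne n^2$, then
\[|m-n^2|^{[L:\Q]}\ \ge\ \mathrm N(\fd_a)\ =\ \mathrm N(\fq)^a\prod_{\sigma\colon L\to\C}|\sigma(\mu)^a-1|.\]
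A factor with $|\sigma(\mu)|\ne1$ is at least a positive constant times $\max(1,|\sigma(\mu)|)^a$. A factor with $|\sigma(\mu)|=1$ is at least $a^{-C}$ for $a\ge2$ and some constant $C$, by Baker's theorem~\cite[Theorem 3.1]{Bak}. Kronecker's theorem gives $\mathrm N(\fq)\prod_\sigma\max(1,|\sigma(\mu)|)>1$. So for suitable $\gamma>1$ and all large $a$, we get $|m-n^2|\ge\gamma^a$. This is impossible, since $|m-n^2|\le(n+m)^2$.
\end{proof}

\begin{proposition}\label{prop:aff}
If $\lambda\ne0$ is algebraic and not a root of unity, then $\ExpEq(\Aff_\lambda)$ is undecidable.
\end{proposition}

\begin{proof}
Take $\mu=\lambda$ and $L=\Q(\lambda)$. Let $\omega_1,\dots,\omega_l$ be a $\Z$-basis of $\cO$. Choose an integer $c\ge1$ such that all $w_j=c\omega_j$ lie in $\Z[\lambda]$, and view the $w_j$ as group elements. For $Y=\sum y_j\omega_j$ and $Y'=\sum y_j'\omega_j$, relation~\eqref{eq:mult} is the exponent equation
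\[t^a\,w_1^{y_1}\cdots w_l^{y_l}\,t^{-a}=w_1^{y'_1}\cdots w_l^{y'_l}.\]
Choose $a_1\ge\max(1,a_0)$ with $a^2<\gamma^a$ for all $a\ge a_1$. By Lemma~\ref{lem:square}, we have $m=n^2$ if and only if $(a,n,m)$ is certified for some $a\ge a_1+n+m$.
\end{proof}

\paragraph{Loop constraints.}
In $\KP^+$, variables cannot be repeated, so we have to copy numbers geometrically.

\begin{proposition}\label{prop:gamma}
Let $A$ be a nonsingular integer matrix of which no positive power is scalar. Then $\KP^+(\Gamma_A)$ is undecidable.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:bgz}, we may work with positive existential formulas over $\mathcal C^+(\Gamma_A)$. Left translations are automorphisms of this structure, so we may use the identity as a constant. Write $p\sim_gp'$ for $p\tostar{g}p'\vee p\tostar{g^{-1}}p'$. The hypothesis implies $d\ge2$. Let $e_1,\dots,e_d$ be the unit vectors.

\emph{Arithmetic in a sheet.} We call the coset $g\Z^d$ the \emph{sheet} of $g$, and we call $v$ the \emph{offset} of $gv$. Membership in the sheet is expressed by a chain of steps $\sim_{e_1},\dots,\sim_{e_d}$. Omitting the step $\sim_{e_i}$ defines the projection to the $i$-th axis through $g$. A step $\sim_{e_j-e_i}$ copies a number from axis $i$ to axis $j$. From $y$ on axis $1$ and $y'$ on axis $2$, steps $\sim_{e_2}$ and $\sim_{e_1}$ locate the offset $ye_1+y'e_2$. A step $\sim_{e_1-e_2}$ back to axis $1$ then gives $y+y'$. Constants and non-negativity are given by $\xrightarrow{e_1}$ and $\tostar{e_1}$. Hence all linear equations and inequalities between offsets in the sheet of $g$ are definable, with $g$ as a parameter.

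\emph{Changing sheets.} We represent integers and integer vectors in the sheet of the identity. We represent a \emph{height} $h\in\Z$ by the point $(0,h)$. Order and successor on heights are definable. A step $\sim_t$ leads from $(z,0)$ to the sheet of $(0,h)$ if and only if $z\in A^h\Z^d$, and it then arrives at offset $A^{-h}z$. Applying this to vectors $z=ye_j$, we obtain a formula in $h$ and the integers $y_\nu$ for any equation
\begin{equation}\label{eq:entries}
\sum_\nu c_\nu\,y_\nu\,(A^{-h})_{i_\nu j_\nu}=0
\end{equation}
with fixed $c_\nu\in\Q$ and fixed indices. The formula always implies~\eqref{eq:entries}. It is equivalent to~\eqref{eq:entries} if $h\le0$, or if $\det(A)^h$ divides all $y_\nu$. Moreover, for $h\ge0$, a step $\sim_t$ from $(0,h)e_j$ to the sheet of the identity defines the vector $A^he_j$.

\emph{Case 1: all ratios of eigenvalues of $A$ are roots of unity.} Replacing $A$ by a power amounts to passing to a subgroup. So we may assume $A=\lambda I+N$ with $\lambda\in\Z\setminus\{0\}$ and $N\ne0$ nilpotent. The nonzero powers of $N$ are linearly independent. Thus $\lambda^a$ and $a\lambda^{a-1}$, which are the coefficients of $I$ and $N$ in $A^a$, are fixed rational combinations of the entries of $A^a$. By~\eqref{eq:entries} at height $-a$, the relation $y'=ay$ is definable for $a\ge0$. Now $m=n^2$ if and only if $n=a\cdot1$ and $m=a\cdot n$ for some $a\ge 0$.

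\emph{Case 2: some ratio $\mu=\lambda/\lambda'$ of eigenvalues is not a root of unity.} Let $L=\Q(\lambda,\lambda')$. Using eigenvectors, we write $\lambda^{-h}$ and $\lambda'^{-h}$ as fixed $L$-linear combinations of the entries of $A^{-h}$. In coordinates, the equation $\lambda^{-h}Y=\lambda'^{-h}Y'$ becomes a system of equations~\eqref{eq:entries}. So there is a formula $\Phi(h,Y,Y')$ that implies $Y'=\mu^{-h}Y$. It is equivalent to this equation if $h\le0$ or $Y,Y'\in\det(A)^h\cO$. In particular, $\Phi(-a,Y,Y')$ defines~\eqref{eq:mult}.

Addition of heights is definable as well. We have $h_1+h_2=h_3$ if and only if
\[\Phi(h_1,Y,Y')\wedge\Phi(h_2,Y',Y'')\wedge\Phi(h_3,Y,Y'')\]
holds for some positive integer $Y$ and some $Y',Y''\in\cO$. For the ``only if'' direction, take for $Y$ a high power of $|\det A|$, which is divisible by $\lambda$ and $\lambda'$ in $\cO$.

The entries of the matrices $A^h$ are unbounded, since otherwise $A$ would have finite order. They grow at most exponentially in $h$. So for a sufficiently large constant $\kappa$, Lemma~\ref{lem:square} shows that $m=n^2$ is equivalent to the following definable condition. There are $h\ge0$ and $a\ge\kappa(h+1)$ such that $(a,n,m)$ is certified and $n+m\le|(A^h)_{ij}|$ for some $i,j$.
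\end{proof}

\begin{corollary}\label{cor:polycyclic}
If $P$ is virtually polycyclic and not virtually abelian, then $\KP^+(P)$ and $\ExpEq(P)$ are undecidable.
\end{corollary}

\begin{proof}
A finite-index subgroup of $P$ has a subnormal series with infinite cyclic factors. Let $P_1\rtimes\langle g\rangle$ be the smallest term that is not virtually abelian. Then $P_1$ has a characteristic finite-index subgroup $\Z^d$, on which $g$ acts by some $A\in\GL_d(\Z)$ of infinite order. No positive power of $A$ is scalar, and $P$ contains $\Gamma_A$.
\end{proof}

\paragraph{Reduction to metabelian groups.}
Decidability of $\ExpEq$ need not pass to quotients. It does pass to the quotient that we need.

\begin{proposition}\label{prop:metabelian}
If $G$ is f.g.\ and abelian-by-polycyclic and $\ExpEq(G)$ is decidable, then $G$ is virtually metabelian.
\end{proposition}

\begin{proof}
Let $M$ be an abelian normal subgroup with $G/M$ polycyclic, and let $C$ be its centralizer. The polycyclic group $P=G/C$ acts faithfully on $M$, and $M$ is a f.g.\ $P$-module.

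We claim that some finite set $F\subseteq M$ has trivial pointwise stabilizer in $P$. Among the finite generating sets of the module $M$, choose $F$ so that its pointwise stabilizer $K$ has minimal Hirsch length. For $g\in P$, the group $K\cap gKg^{-1}$ is the stabilizer of $F\cup gF$. By minimality, it has finite index in both $K$ and $gKg^{-1}$. So $K$ is commensurated in $P$. A separable commensurated subgroup of a f.g.\ group has a finite-index subgroup that is normal in the whole group~\cite{CKRW}. Such a subgroup of $K$ fixes all translates of $F$. It therefore fixes $M$ and is trivial. Thus $K$ is finite, and enlarging $F$ proves the claim.

Now $E(x)\in C$ if and only if $[E(x),m]=1$ for all $m\in F$. So $\ExpEq(P)$ is decidable, and $P$ is virtually abelian by Corollary~\ref{cor:polycyclic}.

Write $C=MC_1$ with $C_1$ finitely generated. The quotient $C_1/(C_1\cap M)$ is polycyclic and hence finitely presented. So the central subgroup $C_1\cap M$ is f.g., and $C_1$ is polycyclic. By Corollary~\ref{cor:polycyclic}, $C_1$ is virtually abelian. Since $M$ is central in $C$, the group $C$ has an abelian normal subgroup of some finite index $e$ that contains $M$. Let $C_2$ be generated by $M$ and all $e$-th powers in $C$. It is abelian, normal in $G$, and of finite index in $C$. The polycyclic group $G/C_2$ is an extension of a finite group by $P$, so it is virtually abelian.
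\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Suppose that $\ExpEq(G)$ is decidable. Then $G$ has no quadratic identity, and it has no forbidden subgroup $\Aff_\lambda$ by Proposition~\ref{prop:aff}. If $G$ is virtually abelian-by-polycyclic, then it is virtually metabelian by Proposition~\ref{prop:metabelian}.

If $G$ is virtually solvable and linear in characteristic zero, then a finite-index subgroup is triangularizable by the Lie--Kolchin--Mal'cev theorem. Its derived subgroup $N$ is torsion-free and nilpotent. If $N$ were not abelian, it would contain $a,b$ with $[a,b]\ne1$ central in $N$. Then $[a^x,b^x]=[a,b]^{x^2}$ would be a quadratic identity. So $G$ is virtually metabelian in this case too.
\end{proof}

\section{Applications}\label{sec:applications}

\paragraph{Intersection knapsack.}
We prove Theorem~\ref{thm:right}. The implication from 2 to 1 is trivial.

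Assume 1, and let $P$ be the virtually polycyclic base group of $H$, or $H$ itself. By Corollary~\ref{cor:polycyclic}, $P$ is virtually abelian. If $H=P$, then 3 holds with $q=1$. Otherwise, let $t$ be the stable letter, with $tPt^{-1}\subseteq P$. For suitable $e$, the $e$-th powers in $P$ generate a finite-index subgroup $\Lambda\cong\Z^d$. We have $t\Lambda t^{-1}\subseteq\Lambda$, so $\langle\Lambda,t\rangle\cong\Gamma_A$ for some $A$. This subgroup has finite index in $H$, because $\bigcup_jt^{-j}\Lambda t^j$ has index at most $[P:\Lambda]$ in $\bigcup_jt^{-j}Pt^j$. By Proposition~\ref{prop:gamma}, some power of $A$ equals $qI$, and squaring ensures $q\ge1$. This gives 3.

Now assume 3, and let $H_0=\Gamma_{qI}$ have index $l$ in $H$. We first decide the first-order theory of $\mathcal C^+(H_0)$. For $q=1$, Presburger arithmetic suffices. For $q\ge2$, the argument given for $d=1$ in~\cite[Appendix D.2]{BGZ} extends as follows. It is shown there that $(\Z[1/q],+,\le,0,1)$ has a decidable theory when expanded by the relation $y\in q^h\Z$ between $y$ and $q^h$, and by finitely many of the relations $\{(q^h,q^{h+js})\mid h\in\Z,\ s\in\N\}$, $j\in\Z$. Represent $(z,h)$ by $(z,q^h)$, and let $g=(v,j)$. The relation $\xrightarrow{g}$ is linear. For $j\ne0$, we have $(z,h)\tostar{g}(z',h')$ if and only if
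\[h'\in h+j\N\quad\text{and}\quad(q^j-1)(z'-z)=(q^{h'}-q^h)v.\]
For $j=0$, the condition is that $h'=h$ and $z'-z=yv$ for some $y\in q^h\N$. All these relations are definable.

Since $H_0$ is torsion-free, the points of the ray from $p$ to $p'$ in direction $g$ are those $p''$ with $p\tostar{g}p''\tostar{g}p'$. So disjointness constraints are first-order, and $\KP^\pm(H_0)$ is decidable.

Finally, let $S$ be a finite non-abelian group. By Theorem~\ref{thm:bgz}, $\KP(S^l\wr H_0)$ is decidable. This group has finite index in $S\wr H$, so $\KP(S\wr H)$ is decidable~\cite[Theorem 7.3]{KLZ}. Theorem~\ref{thm:bgz} now gives 2. \qed

\paragraph{Affine groups.}
We prove Corollary~\ref{cor:affine}. Since $G$ is non-abelian, it contains a nontrivial translation. Together with an element whose multiplier $\lambda$ is not a root of unity, this translation generates $\Aff_\lambda$. So the first claim follows from Proposition~\ref{prop:aff}.

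For the second claim we show that $G$ is mild. Suppose that $G$ contains $\Aff_\lambda$, with $\lambda$ algebraic and not a root of unity. The derived subgroup of $\Aff_\lambda$ consists of translations, so the multiplier of $t$ is a Galois conjugate of $\lambda$. This is excluded.

Suppose that $E(x)=m^{x^2}$ is a quadratic identity. The multiplier of $E(x)$ has the form $\alpha\beta^x$, so the multiplier of $m$ is $\pm1$. As $m$ has infinite order, it is a translation by some $b\ne0$. The translation part of $E(x)$ has the form $\sum_j\beta_j^x(a_j+xb_j)$. This cannot equal $x^2b$, because the functions $x^i\beta^x$ are linearly independent. \qed

\paragraph{Powers of primes.}
We prove Proposition~\ref{prop:primes}. Let
\[B_p=\mathbb F_p[X^{\pm1},(1+X)^{-1}]\rtimes\langle s,t\rangle,\]
where $\langle s,t\rangle\cong\Z^2$, and $s$ and $t$ act by $1+X$ and $X$. Let $G=\prod_{p\in\cP}B_p$. Its derived subgroup is torsion, so $G$ has no forbidden subgroup $\Aff_\lambda$. Every element of infinite order survives in the free abelian quotient, where expressions are affine in $x$. So there is no quadratic identity either. By Theorem~\ref{thm:main}, $\ExpEq(G)$ reduces to the existential theory of $\mathcal Z_\cP$.

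Conversely, let $a\in B_p$ be the ring element $1$. For $x\in\N$, the equation $s^xas^{-x}=a\,t^xat^{-x}$ says that $(1+X)^x=1+X^x$ over $\mathbb F_p$, that is, $x\in p^\N$. Negated predicates can be eliminated: $x\notin p^\N$ if and only if $x\le0$ or $u<x<pu$ for some $u\in p^\N$. \qed

\medskip
Proposition~\ref{prop:example} is proved in Appendix~\ref{app:example}.

\section{Conclusion}

For solvable linear groups in characteristic zero, and for virtually torsion-free abelian-by-polycyclic groups, exponent equations are either semilinear or undecidable. With torsion, the same criterion applies up to the existential theory of $\mathcal Z_\cP$. Together with Theorem~\ref{thm:right}, this turns the reduction of~\cite{BGZ} into a classification for a large family of wreath products of solvable groups.

Several questions remain. We do not know whether mildness can be decided from a presentation of a metabelian group. Proposition~\ref{prop:example} shows that it is not enough to search for the obvious subgroups. Our undecidability results concern systems, so they do not classify $\KP(G)$ itself, which is decidable for the non-mild groups $H_3(\Z)$ and $\BS(1,q)$. Finally, Theorem~\ref{thm:right} does not cover right factors such as $\Z[1/6]\rtimes_{3/2}\Z$, which are not ascending HNN extensions of polycyclic groups.

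\begin{thebibliography}{99}
\small
\bibitem{AB} B.~Adamczewski and J.~P. Bell. On vanishing coefficients of algebraic power series over fields of positive characteristic. \emph{Invent. Math.} 187, 2012.
\bibitem{Bak} A.~Baker. \emph{Transcendental Number Theory}. Cambridge University Press, 1975.
\bibitem{Bau} G.~Baumslag. A finitely presented metabelian group with a free abelian derived group of infinite rank. \emph{Proc. Amer. Math. Soc.} 35, 1972.
\bibitem{BGZ} P.~Bergstr\"a\ss er, M.~Ganardi, and G.~Zetzsche. A characterization of wreath products where knapsack is decidable. \emph{STACS} 2021. Numbering refers to the full version on arXiv.
\bibitem{BM} W.~D. Brownawell and D.~W. Masser. Vanishing sums in function fields. \emph{Math. Proc. Cambridge Philos. Soc.} 100, 1986.
\bibitem{BuS} J.~R. B\"uchi and S.~Senger. Definability in the existential theory of concatenation and undecidable extensions of this theory. \emph{Z. Math. Logik Grundlag. Math.} 34, 1988.
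\bibitem{CKRW} P.-E. Caprace, P.~H. Kropholler, C.~D. Reid, and J.~S. Wilson. On the residual and profinite closures of commensurated subgroups. \emph{Math. Proc. Cambridge Philos. Soc.} 169, 2020.
\bibitem{DM} H.~Derksen and D.~Masser. Linear equations over multiplicative groups, recurrences, and mixing I. \emph{Proc. London Math. Soc.} 104, 2012.
\bibitem{Dong} R.~Dong. Linear equations with monomial constraints and decision problems in abelian-by-cyclic groups. \emph{SODA} 2025.
\bibitem{DS} R.~Dong and D.~Shafrir. S-unit equations in modules and linear-exponential Diophantine equations. arXiv:2505.19141, 2025.
\bibitem{FGLZ} M.~Figelius, M.~Ganardi, M.~Lohrey, and G.~Zetzsche. The complexity of knapsack problems in wreath products. \emph{ICALP} 2020.
\bibitem{GKLZ} M.~Ganardi, D.~K\"onig, M.~Lohrey, and G.~Zetzsche. Knapsack problems for wreath products. \emph{STACS} 2018.
\bibitem{GLZ} M.~Ganardi, M.~Lohrey, and G.~Zetzsche. Knapsack and the power word problem in solvable Baumslag--Solitar groups. \emph{Internat. J. Algebra Comput.} 33, 2023.
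\bibitem{HNT} S.~Heintze, A.~Noubissie, and R.~F. Tichy. Decidability of multiplicative matrix equations and related Diophantine problems. arXiv:2506.03932, 2025.
\bibitem{HS} P.~J. Hilton and U.~Stammbach. \emph{A Course in Homological Algebra}. Springer, second edition, 1997.
\bibitem{KLNOW} T.~Karimov, F.~Luca, J.~Nieuwveld, J.~Ouaknine, and J.~Worrell. The decidability of Presburger arithmetic expanded with powers. \emph{SODA} 2025.
\bibitem{KLZ} D.~K\"onig, M.~Lohrey, and G.~Zetzsche. Knapsack and subset sum problems in nilpotent, polycyclic, and co-context-free groups. \emph{Contemp. Math.} 677, 2016.
\bibitem{Lau} M.~Laurent. \'Equations diophantiennes exponentielles. \emph{Invent. Math.} 78, 1984.
\bibitem{LR} J.~C. Lennox and D.~J.~S. Robinson. \emph{The Theory of Infinite Soluble Groups}. Oxford University Press, 2004.
\bibitem{Mat} Yu.~Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.
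\bibitem{MNU} A.~Miasnikov, A.~Nikolaev, and A.~Ushakov. Knapsack problems in groups. \emph{Math. Comp.} 84, 2015.
\bibitem{Phe} T.~Pheidas. An undecidability result for power series rings of positive characteristic. \emph{Proc. Amer. Math. Soc.} 99, 1987.
\bibitem{SW} K.~Schmidt and T.~Ward. Mixing automorphisms of compact groups and a theorem of Schlickewei. \emph{Invent. Math.} 111, 1993.
\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:positive}}\label{app:units}

Consider a function field of one variable, of genus $g$, over an algebraically closed field of characteristic zero. The \emph{height} $h(z)$ is the number of poles of $z$, counted with multiplicity. It satisfies
\[h(y+z)\le h(y)+h(z),\qquad h(yz)\le h(y)+h(z),\qquad h(1/z)=h(z),\]
and it vanishes exactly on constants. We use the following weak form of the theorem of Brownawell and Masser~\cite{BM}. Let $w_1+\dots+w_s=0$, where no proper non-empty subsum vanishes and all $w_c$ are nonzero, with zeros and poles in a finite set $S$ of places. Then $h(w_c/w_{c'})\le s^2(|S|+2g)$ for all $c,c'$.

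\begin{proof}[Proof of Lemma~\ref{lem:units}]
Discard the zero terms and split the rest into minimal vanishing subsums. The subsum containing $z_1u_1$ contains some further term $z_cu_c$. We bound $u_1/u_c$. If $K$ is algebraic over $\Q$, then $U=\{1\}$ and we are done.

Otherwise, let $t_1,\dots,t_l$ be a transcendence basis of $K$. Inside an algebraic closure of $K$, let $k_j$ be the algebraic closure of $\Q(t_i\mid i\ne j)$. Then $Kk_j$ is a function field of one variable over $k_j$. Let $g_j$ be its genus, $h_j$ its height, and $S_j$ the finite set of zeros and poles of elements of $U$. These data are fixed.

The elements of $Z$ are given as rational expressions in fixed generators of $K$. By the inequalities above, we can compute a number $b$ with $\sum_{z\in Z}h_j(z)\le b$ for all $j$. Each $z_{c'}$ then has height at most $b$. So each nonzero $z_{c'}$ has at most $2b$ zeros and poles. Applying the theorem to the subsum gives
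\[h_j(u_1/u_c)\le s^2\bigl(|S_j|+2sb+2g_j\bigr)+2b\qquad\text{for all }j.\]

An element of $K$ that lies in every $k_j$ is annihilated by all derivations $\partial/\partial t_j$, so it is algebraic. Hence the homomorphism $u\mapsto(v(u))_{j,\,v\in S_j}$ is injective on $U$. Since $2h_j(u)=\sum_{v\in S_j}|v(u)|$, only finitely many $u\in U$ satisfy the above bounds, and they can be listed. They form the set $F$.
\end{proof}

\section{Proofs from Section~\ref{sec:applications}}\label{app:example}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $Q$ be free abelian on $X_1,X_2,X_3$, and put $X_0=1$. For $0\le i<j\le3$, let $W_{ij}$ be the domain $\Z[Q]/(X_i-X_j)$. Let $N$ be the free abelian group on $n_1,n_2,n_3,z$, with the action $X_in_k=n_k+\delta_{ik}z$ and $X_iz=z$. For $k=1,2,3$, let $m_k\in N\oplus\bigoplus_{i<j}W_{ij}$ have component $n_k$ in $N$ and $\delta_{ik}-\delta_{jk}$ in $W_{ij}$. Let $M$ be the submodule generated by $m_1,m_2,m_3$, and let $G=M\rtimes Q$. This group is f.g., torsion-free, and metabelian.

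\emph{A quadratic identity.} The sum $\sum_k(X_k^x-1)m_k$ has component $X_i^x-X_j^x=0$ in $W_{ij}$ and component $3xz$ in $N$. So $m=3z$ lies in $M$, and
\[[X_1^x,m_1^x]\,[X_2^x,m_2^x]\,[X_3^x,m_3^x]=m^{x^2}.\]

\emph{Nilpotent subgroups.} It suffices to show that a commutator $c=[g,g']$ that commutes with $g$ and $g'$ is trivial. Write $g=(\sum_kf_km_k,\,q)$ and $g'=(\sum_kf_k'm_k,\,q')$. Then
\[c=\sum_k\bigl((q-1)f_k'-(q'-1)f_k\bigr)m_k .\]
The component of $c$ in each $W_{ij}$ is zero. If $q$ and $q'$ both act trivially on $W_{ij}$, this follows from the formula. Otherwise it holds because $W_{ij}$ is a domain and $c$ is fixed by $q$ and $q'$.

Let $\alpha_k,\alpha_k'\in\Z$ be the augmentations of $f_k,f_k'$. View $q,q'$ as vectors in $\Z^3$, and put $\tau_k=\alpha_k'q-\alpha_kq'$ and $\tau_0=e_0=0$. Reading the component in $W_{ij}$ modulo the square of the augmentation ideal gives $\tau_i-\tau_j\in\Z(e_i-e_j)$. The cases $i=0$ give $\tau_k\in\Z e_k$. The other cases then give $\tau_k=\kappa e_k$ for a common $\kappa$. All three $\tau_k$ lie in the span of $q$ and $q'$, so $\kappa=0$. The component of $c$ in $N$ is $3\kappa z=0$. Hence $c$ is trivial.

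\emph{Affine subgroups.} Suppose that $G$ contains $\Aff_\lambda$ with $\lambda\ne1$ algebraic, and let $\phi$ be the minimal polynomial of $\lambda$. The derived subgroup of $\Aff_\lambda$ lies in $M$. So there are $q\in Q$ and a nonzero $m'\in M$ with $\phi(q)m'=0$. On $N$, the element $q$ acts unipotently. On each $W_{ij}$, it acts as $1$ or as a transcendental element of that domain. Looking at a nonzero component of $m'$ gives $\phi(1)=0$, a contradiction.
\end{proof}

\end{document}
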